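\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\size}{\operatorname{size}}
\newcommand{\fd}{f_{\rm d}}
\newcommand{\fo}{f_{\rm o}}

\begin{document}

\title{Finite-size scaling and Fisher zeros\\ of the Potts model on a torus for all $Q>4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the square-lattice Potts model on an $L\times N$ torus, at complex
temperatures near its first-order transition. For {\em every} real $Q>4$ we
prove the decomposition $\cZ\simeq e^{LN\fd}+Q\,e^{LN\fo}$ into a disordered
and an ordered term, with an error exponentially small in $L$. This formula,
due to Borgs, Koteck\'y and Miracle-Sol\'e, was known only for large $Q$. It
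gives the position and height of the specific-heat peak. It also locates the
Fisher zeros in a fixed neighbourhood of the transition and shows that they
condense on the self-dual circle, which proves the circle conjecture in that
neighbourhood. The only input specific to $Q>4$ is the known discontinuity of
the transition, with exponential decay in the disordered phase.
\end{abstract}

\section{Introduction}

Let $T$ be the square lattice of size $L\times N$ with toroidal boundary
conditions, where $L\le N$, and let $V=LN$. In the random-cluster
representation \cite{FK}, the partition function of the $Q$-state Potts model
on $T$ reads
\begin{equation}
 \cZ(t)=\sum_{\omega}Q^{k(\omega)}(e^J-1)^{|\omega|}\,,\qquad
 e^J-1=\sqrt Q\,e^t\,.
 \label{defZ}
\end{equation}
The sum runs over all sets $\omega$ of (open) edges, and $k(\omega)$ counts the
clusters, isolated vertices included. We are concerned with real $Q>4$. The
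model then has a first-order transition at the self-dual point $t=0$, as proved
by Duminil-Copin, Gagnebin, Harel, Manolescu and Tassion \cite{DGHMT} (see also
\cite{RS}). Our aim is to determine how this transition is rounded on a finite
torus.

The expected answer was given by Borgs, Koteck\'y and Miracle-Sol\'e
\cite{BKM}, following the general theory of \cite{BK}. It involves two smooth
``metastable free energies'' $\fd$ and $\fo$, independent of the size of the
torus, such that
\begin{equation}
 \cZ(t)=e^{V\fd(t)}+Q\,e^{V\fo(t)}
 +O(e^{-cL})\,e^{V\max(\re\fd(t),\,\re\fo(t))}\,.
 \label{main}
\end{equation}
Their proof uses the contour expansion of the model (see \cite{LMMRS}) and
requires $Q$ to be large. The formula and its consequences are nevertheless a
standard tool for analysing simulations at values such as $Q=10$
\cite{BJ,BLM}.

A related question concerns the Fisher zeros, that is, the zeros of $\cZ$ at
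complex $t$. Maillard and Rammal \cite{MR} and Martin \cite{Martin} conjectured
that the zeros which govern the transition lie, in the thermodynamic limit, on
the circle $|e^t|=1$. Chen, Hu and Wu \cite{CHW} sharpened the conjecture on
the basis of numerical work. Kenna \cite{Kenna} argued for it when $Q>4$,
starting from a phenomenological description of the transition. Biskup, Borgs,
Chayes, Kleinwaks and Koteck\'y \cite{BBCKK} showed how to locate zeros
rigorously once a formula like (\ref{main}) is available at complex parameters.
For the Potts model this again needs large $Q$.

Much has been learnt recently about the whole range $Q>4$ at real parameters.
Glazman and Manolescu \cite{GM} classified the Gibbs states, and Dober, Glazman
and Ott \cite{DGO} found the scaling limit of the order--disorder interface. Su
and Sun \cite{SS} studied the rounding by bond disorder, using among other tools
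a perimeter estimate for the pure model. Zero-free regions without a small
parameter have been deduced from mixing or coupling hypotheses
\cite{DS,Ott,DG,ShaoShi}. Such results cannot describe a point of coexistence,
where zeros do accumulate. As far as we know, Eq.~(\ref{main}) and the location
of the zeros have remained open outside the large-$Q$ regime.

We shall prove the following statement.

\medskip\noindent
{\em For every real $Q>4$ there exist $\delta,c>0$ and a $C^\infty$ function
$\fd$ on the complex disc $|t|<\delta$, holomorphic for $\re t<0$, such that
Eq.~(\ref{main}) holds with $\fo(t)=\fd(-t)+2t$. It holds as $L\to\infty$,
uniformly for $|t|<\delta$ and $L\le N\le e^{cL}$. Moreover
$\Delta=\fo'(0)-\fd'(0)>0$.}
\medskip

The resulting formulas for the zeros and for the specific heat are
Eqs.~(\ref{zeros}) and (\ref{peak}).

There are two difficulties. First, Ref.~\cite{DGHMT} gives a cost for an ordered
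droplet proportional to its {\em diameter}. At complex $t$ we need a cost
proportional to its {\em perimeter}, in arbitrary domains, and also for
interfaces that wind around the torus. We obtain it by reflecting pieces of the
interface. This is in the spirit of chessboard estimates \cite{FILS}, but it does
not use reflection positivity, which fails for non-integer $Q$ \cite{Biskup}.
Second, small clusters are not rare, so we cannot expand around the empty
configuration. We compare instead with the true measure at $t=0$, by an induction
of the type introduced by Dobrushin and Shlosman \cite{DS}. The unstable phase is
then treated by truncation, following Zahradn\'\i k \cite{Zah} and
Refs.~\cite{BI,BK}.

The paper is organised as follows. Section~\ref{sec2} defines the restricted
partition functions and the weights of ordered regions. In section~\ref{sec3} we
bound these weights at $t=0$. In section~\ref{sec4} we pass to complex $t$ and
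construct $\fd$. In section~\ref{sec5} we decompose $\cZ$, prove
Eq.~(\ref{main}) and derive its consequences.

\section{Geometric preliminaries}
\label{sec2}

\subsection{Definition of the $Z_A$}

We work either on the plane $\mathbb Z^2$ or on a torus $T$ with $L$ large. The
letter $T$ also denotes the set of all edges of the torus. Distances are taken in
the sup norm, and $\Lambda_r(e)$ is the box of points within distance $r$ of the
edge $e$. The {\em size} of a set is the side of the smallest axis-parallel
square containing it (infinite if there is none). We put
\[
 n=\sqrt Q\,,\qquad \ell=\lfloor L/10\rfloor\ \text{on the torus},\qquad
 \ell=\infty\ \text{on the plane}.
\]
The positive constants $C,c$ depend only on $Q$ and may change from line to line.
We shall choose two large scales, $M$ in section~\ref{sec3} and then $K$ in
section~\ref{sec4}. Constants do not depend on a scale until it has been fixed,
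unless we say so.

Let $c(\omega)$ be the number of independent circuits of $\omega$, and set
\begin{equation}
 w_t(\omega)=n^{-|\omega|}Q^{c(\omega)}e^{t|\omega|}\,.
\end{equation}
By Euler's relation, $\cZ(t)=Q^V\sum_\omega w_t(\omega)$. For a finite edge set
$A$, let $Z_A(t)$ be the sum of $w_t(\omega)$ over those $\omega\subseteq A$
whose clusters all have size at most $\ell$. It factorises over vertex-disjoint
edge sets. We write $Z_A=Z_A(0)$, denote by $\phi_A$ the corresponding
probability measure, and put
\begin{equation}
 \pi_A(e)=Z_{A\setminus e}/Z_A=\phi_A(e\text{ is closed})\,.
\end{equation}
On the plane, $\phi_A$ is the self-dual random-cluster measure with free boundary
conditions.

Two elementary properties will be used often. If we condition on the clusters of
some vertices, the rest of the configuration has law $\phi_{A'}$, where $A'$
consists of the edges of $A$ that do not touch these clusters. Also, opening an
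edge multiplies $w_0$ by at most $n$. Hence $\pi_A(e)\ge1/(1+n)$, and for any
event $\mathcal A$ and edge set $H$,
\begin{equation}
 \phi_A(\omega\setminus H\in\mathcal A)\le(1+n)^{|H|}\phi_A(\mathcal A)\,.
 \label{closing}
\end{equation}

\subsection{Useful properties of the disordered phase}

On the plane, $\phi_A$ increases stochastically with $A$ to the free
infinite-volume measure $\phi^0$ \cite{Grimmett}. Let $\rho$ be the probability
that an edge is open under $\phi^0$. By Theorem~1.2 of \cite{DGHMT}, $\phi^0$
differs from the wired measure, and its clusters have exponential tails in
radius. By duality, the edge density of the wired measure is $1-\rho$. Thus
\begin{equation}
 \Delta:=2-4\rho>0\,,
\end{equation}
and there is $\mu>0$ such that, for all $r\ge1$, the cluster of a vertex reaches
distance $r$ from it with $\phi^0$-probability at most $e^{-\mu r}$. These are the
only facts about $Q>4$ that we use.

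Revealing clusters one after another, we get for every planar $A$ and given
vertices $v_1,\dots,v_k$
\begin{equation}
 \phi_A\left(\begin{array}{c}\text{the $v_i$ lie in distinct clusters,}\\
 \text{each reaching distance $r$ from its $v_i$}\end{array}\right)
 \le e^{-\mu kr}\,.
 \label{many}
\end{equation}
On either lattice we have, for $r\le\ell$,
\begin{gather}
 \phi_A(\text{the cluster of $v$ has size}>r)\le Ce^{-cr}\,,\label{tail}\\
 \bigl|\log\pi_A(e)-\log\pi^{\rm pl}_{A\cap\Lambda_r(e)}(e)\bigr|\le Ce^{-cr}\,,
 \label{local}
\end{gather}
where $\pi^{\rm pl}$ is computed on the plane.

Indeed, on the plane only (\ref{local}) needs a comment. Monotonicity gives
$\pi_A(e)\le\pi_{A\cap\Lambda_r(e)}(e)$. For the converse, condition on the
clusters meeting the border of $\Lambda_r(e)$. They miss $e$ with probability
$1-O(e^{-cr})$, and they then leave inside the box a free measure on a subset of
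$A\cap\Lambda_r(e)$. On the torus, condition on all clusters not contained in
$\Lambda_{2\ell+1}(e)$, taking $e$ at $v$ in the case of (\ref{tail}). These
clusters avoid $\Lambda_{\ell+1}(e)$. What remains is a planar free measure
conditioned on an event of probability $1-O(e^{-c\ell})$, so both bounds follow
from the planar ones.

\subsection{Definition of the $a_A(X)$}

We describe an ordered region by a {\em complex} $X$, that is, a finite union of
vertices, closed edges and closed faces of the lattice. Let $E$ and $F$ be its
numbers of edges and faces. We say that $X$ lies in $A$ if all its edges belong
to $A$. A vertex of $X$ is on the {\em frontier} if it is incident to a face not
in $X$, and $\|X\|$ denotes the number of such vertices. The {\em loops} of $X$
are the boundary components of its $\frac14$-neighbourhood.

An edge of $X$ is {\em inner} if both adjacent faces are in $X$. Let $\cE(X)$ be
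the event that all non-inner edges of $X$ are open and all edges outside $X$ with
an endpoint in $X$ are closed. This leaves undetermined the inner edges and the
set $O(X)$ of edges with no endpoint in $X$.

By self-duality the interior of $X$ can be turned into a disordered region by a
half-lattice shift, as in the repair map of \cite[Sec.~5.2.5]{DC}. Map each face
of $X$ to its lower left corner. The duals of the inner edges are then mapped
bijectively to a set $B(X)$ of edges of $X$. Let $D(X)$ be the set of edges
belonging neither to $O(X)$ nor to $B(X)$. Each edge of $D(X)$ has an endpoint on
the frontier, so $|D(X)|\le4\|X\|$.

For $\omega\in\cE(X)$, put $\omega_0=\omega\cap O(X)$, and let
$\eta\subseteq B(X)$ be the image of the closed inner edges. Suppose that all
circuits of $\eta$ are contractible, and write $b_i$ for the Betti numbers of
$X$. By the Jordan curve theorem the open edges split the vertices of $X$ into
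$b_0+c(\eta)$ clusters. Euler's relation for $X$ then shows that the open edges
of $X$ carry $F+b_1-b_2-|\eta|+c(\eta)$ independent circuits. Therefore
\begin{equation}
 w_t(\omega)=Q^{b_1-b_2}\,n^{2F-E}e^{tE}\,w_t(\omega_0)\,w_{-t}(\eta)\,.
 \label{euler}
\end{equation}
For $X$ lying in $A$ we define
\begin{equation}
 a_A(X)=n^{2F-E}\,\frac{Z_{A\cap O(X)}\,Z_{B(X)}}{Z_A}
       =n^{2F-E}\,\frac{Z_{A\setminus D(X)}}{Z_A}\,.
 \label{defa}
\end{equation}
On the plane $b_2=0$, so Eq.~(\ref{euler}) gives
\begin{equation}
 a_A(X)\le\phi_A(\cE(X))\,.
 \label{aprob}
\end{equation}

A {\em droplet} is a connected and simply connected complex of size at most
$\ell$. It has a single loop. Every row and column meeting a droplet contains a
frontier vertex, whence
\begin{equation}
 \size X\le\|X\|\,,\qquad E\le4\,\|X\|\size X\,.
 \label{iso}
\end{equation}

\subsection{Local form of the $a_A(X)$}

For $r\le\ell$ we claim that
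\begin{equation}
 \log a_A(X)=\sum_{v\text{ on the frontier}}\Phi_v+O(e^{-cr}\|X\|)\,,
 \qquad|\Phi_v|\le C\,.
 \label{Phi}
\end{equation}
Here $\Phi_v$ depends only on $A$ and $X$ within distance $r+3$ of $v$. It is
given by the same rule on the plane and on the torus, and this rule is invariant
under translations and under reflections in lattice lines.

To see this, note that $E-2F$ is half the number of pairs formed by an edge of
$X$ and an adjacent face not in $X$. Next, remove the edges of $A\cap D(X)$ one
by one. This writes $\log(Z_{A\setminus D(X)}/Z_A)$ as a sum of terms
$\log\pi_{A'}(e)$. Replace each term by its local version (\ref{local}), and
average over all orders of removal. Share the contribution of each edge equally
among its frontier endpoints. Finally, average over the four corners that could
have been used to define $B(X)$. They give translates of one edge set, hence the
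same $a_A(X)$, and this last average provides the reflection invariance.

\section{Weights of the interfaces}
\label{sec3}

In this section we prove the following Peierls bounds. {\em There are
$\tau,K_0>0$ such that, for every $A$ on either lattice and every vertex $v$,}
\begin{equation}
 \sum_{X}a_A(X)\,e^{\tau\|X\|}\le1\,,
 \label{P1}
\end{equation}
{\em the sum being over droplets in $A$ of size greater than $K_0$ with $v$ on
their frontier. Call a complex $X\subseteq T$ long if it is neither empty nor the
whole torus, and all its loops have size greater than $\ell+\frac12$. Then, for
some $c>0$ and $N\le e^{cL}$,}
\begin{equation}
 \sum_{X\text{ long}}a_T(X)\,e^{\tau\|X\|}\le e^{-cL}\,.
 \label{P2}
\end{equation}

\subsection{Cells and their contents}

Fix a multiple of eight $\lambda\ge1000$ with $\mu\lambda/10\ge4\log(1+n)+2$, and
put $\alpha=1/(40\lambda^2\log\lambda)$. Let $M$ be a large integer, and take
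$r=\lceil\log^2M\rceil$ in Eq.~(\ref{Phi}).

A {\em cell} is a closed lattice rectangle $R$ with one side in $[M,2M]$ and the
other in $[40M,80M]$. A {\em content} of $R$ is a complex $\xi\subseteq R$ lying
in $A$, such that every component of $\xi$ meets the border $\partial R$ and the
complement of $\xi$ in the plane is connected. If all loops of a complex $X$ in
$A$ have size greater than $200M$, then $X\cap R$ is a content.

A vertex of $\xi$ is {\em exposed} if it is incident to a face of $R$ not in
$\xi$. Let $b(\xi)$ be the number of exposed vertices within distance $r+3$ of
$\partial R$, and let $\Phi(\xi)$ be the sum of the $\Phi_v$ over the other
exposed vertices. We call $\xi$
\begin{itemize}
\item {\em dense} if it has at least $M^{2-\alpha}$ exposed vertices;
\item {\em crossed} if an arc of one of its loops, contained in $R$, joins the
two long sides of $R$.
\end{itemize}
Set $G(\xi)=M^{3/2}$ if $\xi$ is dense, $G(\xi)=\mu M/2$ if it is crossed but not
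dense, and $G(\xi)=0$ otherwise. We shall show that, for every $b\ge0$,
\begin{equation}
 \sum_{\xi:\,b(\xi)=b}e^{\Phi(\xi)+G(\xi)}\le M^{C(b+1)}\,.
 \label{cell}
\end{equation}

The {\em trace} $\xi\cap\partial R$ is a union of intervals whose endpoints are
exposed. There are thus at most $M^{C(b+1)}$ possible traces, and we may restrict
the sum to a set $\cS$ of contents with a common trace.

Reflect $R$ repeatedly in its sides to obtain a planar array of $k\times k$
cells. Let $A'$ be the union of the images of $A\cap R$. In each cell place the
image of an arbitrary member of $\cS$, and let $X'$ be the union of these images.
The traces match along common sides. By Eq.~(\ref{Phi}) and reflection invariance,
\[
 \log a_{A'}(X')\ge\sum_{i=1}^{k^2}\Phi(\xi_i)-C(b+1)k^2-CMk\,,
\]
where the last term accounts for the outer border of the array.

Different choices of the $\xi_i$ give disjoint events $\cE(X')$. Indeed, in one
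cell, the topological boundary of each component of $\xi_i$ is connected, meets
the trace, and consists of trace edges and open edges. No open edge of the cell
leaves $\xi_i$. Hence $\xi_i$ is recovered from $\omega$ by adding to the trace
all open edges connected to it within the cell, and filling the holes. Using
(\ref{aprob}) we conclude that
\begin{equation}
 \Bigl(\sum_{\xi\in\cS}e^{\Phi(\xi)}\Bigr)^{k^2}
 \le e^{C(b+1)k^2+CMk}\;\phi_{A'}\Bigl(\bigcup_{X'}\cE(X')\Bigr)\,.
 \label{tiling}
\end{equation}
Bounding the probability by one and letting $k\to\infty$ proves (\ref{cell}) for
the contents with $G=0$.

For crossed contents, suppose that the long sides are vertical. We also fix the
two endpoints of the crossing arc, at the cost of a factor $CM^2$. In each row of
the array the arcs then join into a curve running from the left side to the right
side. On $\cE(X')$ no open edge crosses this curve, and an open path runs along
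it, starting from a prescribed vertex. The paths of rows $1,3,5,\dots$ are
separated by the curves of the even rows, so they lie in distinct clusters. By
(\ref{many}) the probability in (\ref{tiling}) is at most $e^{-\mu Mk^2/2}$.
Letting $k\to\infty$ gives (\ref{cell}) for these contents too.

\subsection{The dense contents}

For dense contents we use (\ref{tiling}) with $k=1$. It is enough to show that
\begin{equation}
 \phi_{A\cap R}\bigl(\cE(\xi)\text{ occurs for some dense content }\xi\bigr)
 \le e^{-M^{7/4}}\,,
 \label{dense}
\end{equation}
the measure being the planar one. We show that on this event a few short cuts
produce many large clusters.

Let $s_j=\lambda^j\lceil M^{1/20}\rceil$ for
$0\le j\le j_*=\lfloor\log M/(20\log\lambda)\rfloor$, so that
$s_j\le2M^{1/10}$. Partition the vertices into nested squares of $s_j\times s_j$
vertices. A square is {\em marked} if it contains an exposed vertex, and
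{\em full} if all its $\lambda^2$ subsquares are marked. If $N_j$ and $F_j$ count
the marked and the full squares of side $s_j$, then
\[
 N_js_j^2\le(1-\lambda^{-2})N_{j+1}s_{j+1}^2+F_{j+1}s_j^2\,.
\]
Since $(1-\lambda^{-2})^{j_*}\le CM^{-2\alpha}$, iteration gives
\[
 M^{2-\alpha}\le N_0s_0^2\le CM^{2-2\alpha}+4j_*M^{1/5}\max_jF_j\,.
\]
So for some $s=s_j$ there are at least $p=\lceil M^{7/4}\rceil$ full squares of
side $\lambda s$.

Consider one of them, and take an exposed vertex $u$ within distance $s$ of its
centre. It lies on the boundary of a component of $\xi$, and this boundary
reaches $\partial R$. Following it, we find an open path $P$ in $\xi$ from $u$ to
distance $\lambda s/4$, stopped when it first reaches that distance. Say that $P$
ends on the right side of the corresponding box.

Take the column of subsquares at distance $\lambda s/8$ to the right of $u$. In
each subsquare choose a face outside $\xi$ incident to an exposed vertex, and join
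consecutive faces by L-shaped dual paths. These have length at most $4s$. Their
concatenation separates the two ends of $P$ within the box. Hence one of these
dual paths, which we call the {\em cut}, is crossed by $P$ an odd number of times.

The complement of $\xi$ is connected, so the cut can be closed into a curve having
no further intersection with $\xi$. By parity, every path in $\xi$ between the
ends of $P$ crosses the cut. As no open edge leaves $\xi$, closing the edges
crossed by the cut disconnects the two ends of $P$. Each end is still connected
along $P$ to distance at least $\lambda s/10$.

We do this in $p$ full squares in turn. No cut touches the path of another square,
so each cut increases the number of clusters containing ends of paths. We obtain
at least $p$ distinct clusters, each reaching distance $\lambda s/10$ from one of
the ends. There are at most $M^{7p}$ choices for the $p$ cuts and the $p$ ends. By
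(\ref{closing}) and (\ref{many}), the probability in (\ref{dense}) is at most
\[
 \sum_j\Bigl(M^7(1+n)^{4s_j}e^{-\mu\lambda s_j/10}\Bigr)^p
 \le\sum_j\bigl(M^7e^{-2s_j}\bigr)^p\le e^{-p}\,.
\]
This proves (\ref{dense}) and completes the proof of (\ref{cell}).

\subsection{Summation over the cells}

Cut the lattice by a grid into cells with vertical long sides, taking the grid
periodic in the case of the plane. Do the same with horizontal long sides. Choose
one of the two grids at random and translate it uniformly at random.

Let $X$ be a complex with at least one loop, all of whose loops have size greater
than $K_0=200M$. A cell is {\em occupied} if its content has an exposed vertex,
or equivalently if a loop of $X$ passes through it. Let $u$ be the number of
occupied cells. We claim that, with probability at least $\frac18$,
\begin{equation}
 \text{at least $cu$ cells are crossed, and}\quad
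 \sum_Rb(X\cap R)\le Cr\|X\|/M\,.
 \label{good}
\end{equation}

Take a maximal set of frontier vertices at mutual distances greater than $200M$.
If it has $\nu$ points, then $u\le C\nu$ for every grid. Next to each point there
starts an arc of a loop, which we stop at distance $5M$. Say that at least half of
these arcs exit their box horizontally, and take the grid with vertical long
sides. Such an arc crosses a cell if no horizontal grid line meets its box, which
has probability at least $\frac23$. Different arcs cross different cells. By
Markov's inequality at least $\nu/6$ cells are crossed, with conditional
probability at least $\frac12$. A given vertex is within distance $r+3$ of the
grid with probability $O(r/M)$. So the second condition in (\ref{good}) holds with
conditional probability at least $\frac34$ when $C$ is large. The claim follows.

It therefore suffices, up to a factor $8$, to sum over the $X$ which satisfy
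(\ref{good}) for one given grid. Put
$\tilde w(\xi)=e^{\Phi(\xi)+G(\xi)}M^{-C(b(\xi)+1)}$. By (\ref{cell}) we can choose
$C$ so that $\sum_\xi\tilde w(\xi)\le1$ in each cell. Equation~(\ref{Phi}) gives
\[
 a_A(X)\le\exp\Bigl(C\log M\sum_R\bigl(b(X\cap R)+1\bigr)-\sum_RG(X\cap R)\Bigr)
 \prod_R\tilde w(X\cap R)\,,
\]
with sums and product over the occupied cells. If $u'$ of these cells are dense,
then $\|X\|\le uM^{2-\alpha}+Cu'M^2$. By (\ref{good}) the exponent is at most
\[
 C(\log M)^3\bigl(uM^{1-\alpha}+u'M\bigr)-cuM-\tfrac12u'M^{3/2}\le-\tfrac12cuM
\]
for $M$ large. With $\tau=M^{-2}$ we also have $\tau\|X\|\le Cu$.

The contents of the occupied cells determine $X$, because any other cell is either
contained in $X$ or disjoint from it. Hence the complexes with a given set of $u$
occupied cells contribute at most $e^{-cMu}$ to $\sum a_A(X)e^{\tau\|X\|}$.

For a droplet with $v$ on its frontier, the occupied cells form a connected set
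containing $v$. There are at most $C^u$ such sets, and (\ref{P1}) follows once $M$
is large. We now fix $M$. For a long complex, each connected component of the set
of occupied cells has at least $cL$ cells. The sum in (\ref{P2}) is then at most
$8\bigl(\exp(Ve^{-cL})-1\bigr)$, which proves (\ref{P2}) with a smaller $c$.

A droplet containing $v$ has a frontier vertex in the row of $v$, at most $\|X\|$
steps to its right. So (\ref{iso}) and (\ref{P1}) imply, for all large $K$,
\begin{equation}
 \sum_{X\ni v,\ \size X>K}a_A(X)\,e^{3\tau\|X\|/4}\le e^{-\tau K/8}\,,
 \label{P3}
\end{equation}
the sum being over droplets in $A$. This is the form that we shall use.

\section{Decomposition of the restricted partition functions}
\label{sec4}

\subsection{Definition of the $\Xi_A$}

Let $K$ be a large integer and assume $\ell\ge100K$. From now on all droplets have
size greater than $K$. A {\em polymer} is either a droplet or a {\em small
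cluster}, meaning a non-empty connected edge set of size at most $K$. Polymers are
{\em disjoint} if they share no vertex.

Let $\kappa(X)$ be complex numbers indexed by the droplets up to translation, and
put $\|\kappa\|=\sup_X|\kappa(X)|e^{-\tau\|X\|/2}$. We define
$\Xi_A=\Xi_A(t,\kappa)$ as the sum, over families of disjoint polymers in $A$, of
the product of the weights
\begin{equation}
 w_t(\gamma)\ \text{ for a small cluster }\gamma\,,\qquad
 \kappa(X)\,n^{2F-E}\,\Xi_{B(X)}\ \text{ for a droplet }X\,.
\end{equation}
This is a recursive definition, since $B(X)$ has fewer edges than $X$. Like $Z_A$,
the quantity $\Xi_A$ factorises over vertex-disjoint sets.

Call $A$ {\em solid} if every circuit of $A$ of size at most $\ell$ encloses only
edges of $A$. The set $T$ is solid, and so is $B(X)$ for a droplet $X$. If $A$ is
solid, take a configuration contributing to $Z_A(t)$, fill the holes of its
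clusters of size greater than $K$, and keep the maximal droplets so obtained,
together with the small clusters outside them. By (\ref{euler}), $Z_A(t)$ is the
sum over families of disjoint polymers with droplet weights
$n^{2F-E}e^{tE}Z_{B(X)}(-t)$. By induction it follows that, for solid $A$,
\begin{equation}
 Z_A(t)=\Xi_A(t,\kappa_t)\,,\qquad
 \kappa_t(X)=e^{tE}\,\frac{Z_{B(X)}(-t)}{Z_{B(X)}(t)}\,,
 \label{ZXi}
\end{equation}
provided that the denominators are non-zero for all droplets in $A$.

\subsection{Comparison of the $\Xi_A$ with the $Z_A$}

Put $\varepsilon=K^{-3}$. {\em For $K$ large, $|t|\le K^{-7}$ and
$\|\kappa\|\le1$, we have $\Xi_A\ne0$ for every $A$, and for $e\in A$}
\begin{equation}
 y_A(e):=\frac{\Xi_{A\setminus e}}{\Xi_A}=\pi_A(e)\,e^{\theta}
 \quad\text{with }|\theta|\le\varepsilon\,.
 \label{ratio}
\end{equation}

The proof is by induction on $|A|$. Write $\psi_A=\Xi_A/Z_A$. The induction
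hypothesis says that, among proper subsets of $A$, adding or removing an edge
changes $\log\psi$ by at most $\varepsilon$.

Let $S=\Lambda_{3K}(e)$, and let $\cP$ run over the families of disjoint polymers
in $A$ that all meet $S$. Let $m(\cP)$ be the sum of $\|X\|$ over the droplets of
$\cP$. Let $I(\cP)=1$ if $e$ belongs to no polymer of $\cP$, and $I(\cP)=0$
otherwise. Let $A_\cP$ consist of the edges of $A$ with no endpoint in $S$ or in a
polymer of $\cP$, together with the sets $B(X)$ for the droplets $X\in\cP$. It is
a proper subset of $A$, and
\[
 \Xi_A=\sum_\cP\Xi_{A_\cP}\prod_{\gamma\in\cP}w_t(\gamma)
 \prod_{X\in\cP}\kappa(X)\,n^{2F-E}\,.
\]
Let $q(\cP)$ be the summand divided by $Z_A\psi_{A_\emptyset}$. Then
\begin{equation}
 \frac{\Xi_A}{Z_A\psi_{A_\emptyset}}=\sum_\cP q(\cP)\,,\qquad
 \frac{\Xi_{A\setminus e}}{Z_A\psi_{A_\emptyset}}=\sum_\cP q(\cP)I(\cP)\,.
 \label{sumq}
\end{equation}
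The sets $A_\cP$ and $A_\emptyset$ differ by at most $CK^2+4m(\cP)$ edges, and the
small clusters of $\cP$ have at most $CK^2$ edges in total. Therefore
\begin{equation}
 q(\cP)=p(\cP)\,e^{O(K^2|t|)}\,\frac{\psi_{A_\cP}}{\psi_{A_\emptyset}}
 \prod_{X\in\cP}\kappa(X)\,,\qquad
 \Bigl|\log\frac{\psi_{A_\cP}}{\psi_{A_\emptyset}}\Bigr|
 \le\frac CK+4\varepsilon m(\cP)\,,
 \label{qp}
\end{equation}
where $p(\cP)=(Z_{A_\cP}/Z_A)\prod w_0(\gamma)\prod n^{2F-E}$ is positive.

We first bound the families with droplets. For disjoint droplets $X_1,\dots,X_j$
put $A_i=A\setminus\bigcup_{i'<i}D(X_{i'})$. By (\ref{defa}),
\begin{equation}
 \frac{Z_{A_{j+1}}}{Z_A}\prod_{i=1}^jn^{2F(X_i)-E(X_i)}
 =\prod_{i=1}^ja_{A_i}(X_i)\,.
 \label{chain}
\end{equation}
This quantity bounds the sum of $p(\cP)$ over all $\cP$ with these droplets.
Since (\ref{P3}) holds for every edge set, we may sum over $X_j$, then over
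$X_{j-1}$, and so on. As $4\varepsilon\le\tau/8$, we find
\begin{equation}
 \sum_{m(\cP)>0}|q(\cP)|\,e^{\tau m(\cP)/8}
 \le2\sum_{j\ge1}\bigl(CK^2e^{-\tau K/8}\bigr)^j\le e^{-cK}\,.
 \label{big}
\end{equation}

If $m(\cP)=0$, then $p(\cP)$ is the $\phi_A$-probability that the non-trivial
clusters meeting $S$ are exactly those of $\cP$. By (\ref{tail}) these
probabilities add up to $1-O(e^{-cK})$. Together with (\ref{qp}) and (\ref{big}),
this gives $\sum_\cP q(\cP)=1+O(1/K)$. In particular $\Xi_A\neq0$.

When $m(\cP)=0$, the set $A_\cP$ depends only on the clusters meeting the border of
$S$. Condition $\phi_A$ on these clusters. If they are small they avoid
$\Lambda_K(e)$, so by (\ref{local}) the conditional probability that $e$ is closed
is $\pi_A(e)+O(e^{-cK})$. The factor $\psi_{A_\cP}/\psi_{A_\emptyset}$ is bounded
and is constant under this conditioning. Hence, by (\ref{tail}) and (\ref{qp}),
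\begin{equation}
 \sum_{A'}\;\Bigl|\sum_{m(\cP)=0,\ A_\cP=A'}q(\cP)\bigl(I(\cP)-\pi_A(e)\bigr)\Bigr|
 \le CK^2|t|+Ce^{-cK}\le CK^{-5}\,.
 \label{small}
\end{equation}
Equations (\ref{sumq}), (\ref{big}) and (\ref{small}) give
$y_A(e)=\pi_A(e)+O(K^{-5})$. For large $K$ this implies (\ref{ratio}) and closes
the induction.

\subsection{Thermodynamic limit of the $\Xi_A$}

The same expansion shows that $y_A(e)$ depends weakly on distant edges. For
$j\ge K$, let $d(j)$ be the supremum of $|y_A(e)-y_{A'}(e)|$ over the parameters
allowed in (\ref{ratio}) and over all $A,A'$ that coincide in $\Lambda_j(e)$. Each
of the two sets may be in the plane or in a torus with $\ell\ge\max(3j,100K)$. By
(\ref{local}) and (\ref{ratio}), $d(j)\le C\varepsilon$.

Let $j\ge20K$, and mark with a prime the quantities belonging to $A'$. The families
with $m=m(\cP)\le j/2$ are the same for both sets. For them,
$q'(\cP)=\gamma_0\,q(\cP)e^{H(\cP)}$, where $\gamma_0$ does not depend on $\cP$ and
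is bounded by (\ref{local}), and where $e^{H(\cP)}$ is the quotient of the two
values of $\Xi_{A_\cP}/\Xi_{A_\emptyset}$. This ratio is a product of at most
$CK^2+4m$ factors $y^{\pm1}$, at edges within distance $5K+m$ of $e$. Thus
\[
 |H(\cP)|\le C(K^2+m)\,d(j-5K-m)\,.
\]
With $y=y_A(e)$ and $y'=y_{A'}(e)$, Eq.~(\ref{sumq}) gives
\[
 (y'-y)\sum q'=\sum q'(I-y)-\gamma_0\sum q(I-y)\,.
\]
For $m=0$, $H(\cP)$ depends only on $A_\cP$, and we use (\ref{small}) together with
$y=\pi_A(e)+O(K^{-5})$. For $m>0$ we use (\ref{big}). The result is
\[
 d(j)\le\frac C{K^3}\,d(j-5K)
 +e^{-cK}\max_{m\le j/2}e^{-\tau m/16}d(j-5K-m)+Ce^{-\tau j/16}\,.
\]
For $K$ large, induction on $j$ yields $d(j)\le C_Ke^{-j/(10K)}$, with $C_K$
depending on $K$.

Now $-\log\Xi_T$ is the sum of the $\log y$ met when the edges of $T$ are removed
one by one. Average over all orders of removal. The edges removed before $e$ then
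have the same distribution in $\Lambda_j(e)$ on all tori with $\ell\ge3j$. So the
values of $V^{-1}\log\Xi_T$ on two tori of width at least $L$ differ by an amount
exponentially small in $L$. Consequently there is a function $\mathcal F$ with
\begin{equation}
 V^{-1}\log\Xi_T(t,\kappa)=\mathcal F(t,\kappa)+O(e^{-cL})\,,
 \label{limit}
\end{equation}
the constants depending on $K$. As a uniform limit, $\mathcal F$ is bounded and
holomorphic for $|t|<K^{-7}$ and $\|\kappa\|<1$.

\subsection{The coefficients $\kappa_t$}

We must check that the true coefficients $\kappa_t$ satisfy our hypothesis. Put
$\sigma=\tau/128$. In this subsection
\[
 |t|\le K^{-20},\qquad s=\re t\ge0\,,\qquad t'=-\bar t\,,\qquad
 \beta=\tfrac18\Delta\min(s,\sigma/\ell)\,.
\]
Note that $|Z_A(t')|=|Z_A(-t)|$. A droplet is {\em huge} if $s\size X>2\sigma$.

{\em For $K$ large and every solid $A$, we have $Z_A(t')\ne0$ and}
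\begin{align}
 |Z_A(t)|&\le e^{(s-\beta)|A|}\,|Z_A(t')|\,,\label{upper}\\
 |Z_A(t)|&\ge e^{-s|A|}\,|Z_A(t')|\quad
 \text{\em if no huge droplet lies in }A\,.\label{lower}
\end{align}

We again use induction on $|A|$. Applied to the sets $B(X)$, the hypothesis gives,
for droplets $X$ in $A$,
\begin{equation}
 |\kappa_{t'}(X)|\le1\,,\qquad\text{and}\quad
 1\le|\kappa_t(X)|\le e^{2sE}\le e^{\tau\|X\|/8}\ \text{ if $X$ is not huge}.
 \label{kappabd}
\end{equation}
We have used (\ref{iso}) and the identity $\kappa_t=1/\overline{\kappa_{t'}}$.

Let $\kappa^-=\kappa_{t'}$ and $\kappa^+=\chi\kappa_t$. Here $\chi(X)\in[0,1]$ is
any cut-off, depending only on the size, that equals one when $s\size X\le\sigma$
and vanishes on huge droplets. Both coefficients are set to zero on shapes that do
not occur in $A$. Then $\|\kappa^\pm\|\le e^{-\tau K/4}$, and
$Z_A(t')=\Xi_A(t',\kappa^-)\ne0$ by (\ref{ZXi}).

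For $s\size X\le\sigma$ the numbers $\kappa^\pm(X)$ have the same argument, so they
differ by at most $2\sinh(2sE)$. For the other droplets $1\le s\|X\|/\sigma$. In
both cases $|\kappa^+(X)-\kappa^-(X)|\le Cs\|X\|^2e^{\tau\|X\|/8}$, and so
\[
 \|\kappa^+-\kappa^-\|\le s\,e^{-cK}\,.
\]

For $A'\subseteq A$, the function $h(z,\kappa)=\log(\Xi_{A'}(z,\kappa)/Z_{A'})$ is
holomorphic, and bounded by $|A'|$, in the domain of (\ref{ratio}). For
$|z|\le K^{-20}$ and $\|\kappa\|\le e^{-\tau K/4}$, Cauchy's estimates show that
its derivative in $\kappa$ has norm at most $2|A'|$, and that
\[
 |\partial_zh(z,\kappa)-\partial_zh(0,0)|\le CK^{-6}|A'|\,.
\]
At $(0,0)$ there are only small clusters, with positive weights, and
$\partial_zh=\sum_e(1-y_{A'}(e))$. By (\ref{local}) and (\ref{ratio}) this lies
between $0$ and $(\rho+C\varepsilon)|A'|$. Since $t-t'=2s$ and
$2\rho=1-\Delta/2$, we obtain for large $K$
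\begin{equation}
 -s|A'|\le\log\left|\frac{\Xi_{A'}(t,\kappa^+)}{\Xi_{A'}(t',\kappa^-)}\right|
 \le\Bigl(1-\frac\Delta4\Bigr)s|A'|\,.
 \label{compare}
\end{equation}
Take now $\chi=1$ on all droplets that are not huge. Then (\ref{ZXi}) and
(\ref{compare}) give (\ref{lower}).

To prove (\ref{upper}), we fix in the polymer sum for $Z_A(t)$ the family $\Gamma$
of huge droplets:
\[
 Z_A(t)=\sum_\Gamma\Xi_{A\cap O(\Gamma)}(t,\kappa^+)
 \prod_{X\in\Gamma}n^{2F-E}e^{tE}Z_{B(X)}(-t)\,,
\]
where $O(\Gamma)=\bigcap_{X\in\Gamma}O(X)$. We bound the first factor by
(\ref{compare}). The moduli of all partition functions are then evaluated at
$(t',\kappa^-)$, and they multiply to that of $\Xi$ on the set
$A\setminus\bigcup_XD(X)$. We compare this with $\Xi_A(t',\kappa^-)$ by
(\ref{ratio}) and (\ref{chain}). Since $\beta E\le\sigma\|X\|$ by (\ref{iso}), we
get
\begin{equation}
 \frac{|Z_A(t)|}{e^{(s-\beta)|A|}|Z_A(t')|}
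 \le\sum_\Gamma e^{-\Delta s\,u(\Gamma)/8}
 \prod_ia_{A_i}(X_i)\,e^{\tau\|X_i\|/4}\,.
 \label{scan}
\end{equation}
Here $u(\Gamma)$ is the number of edges of $A$ in no droplet of $\Gamma$, and the
droplets may be listed in any order.

To generate $\Gamma$, scan the edges of $A$ in a fixed order. At each edge not yet
covered, either leave it uncovered or choose a huge droplet containing it. Huge
droplets satisfy $1\le s\|X\|/\sigma$. So by (\ref{P3}), the total weight in
(\ref{scan}) of the options at each step is at most
\[
 e^{-\Delta s/8}+s\,e^{-cK}\le1\,.
\]
The right-hand side of (\ref{scan}) is therefore at most one. This proves
(\ref{upper}) and closes the induction. In particular (\ref{kappabd}) holds for all
droplets. We now fix $K$.

\subsection{Definition of the free energies}

Let $\chi_0:\mathbb R\to[0,1]$ be smooth, equal to one on $(-\infty,1]$ and to zero
on $[\frac32,\infty)$. For $|t|<K^{-20}$, with $\re t$ of either sign, put
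\begin{equation}
 \hat\kappa_t(X)=\chi_0\Bigl(\frac{\re t\,\size X}{\sigma}\Bigr)\kappa_t(X)\,,
 \qquad\fd(t)=\log Q+\mathcal F(t,\hat\kappa_t)\,,
\end{equation}
and $\fo(t)=\fd(-t)+2t$.

By (\ref{kappabd}), $\kappa_t(X)$ is holomorphic and bounded by $e^{\tau\|X\|/8}$
in the part of this disc where $\re t\,\size X<2\sigma$. On the disc of half the
radius, Cauchy's estimates bound the derivatives of order $k$ of $\hat\kappa_t(X)$
by $C_k\|X\|^ke^{\tau\|X\|/8}$. Hence $t\mapsto\hat\kappa_t$ is $C^\infty$ for the
norm $\|\cdot\|$. It follows that $\fd$ is $C^\infty$ there and holomorphic for
$\re t<0$, and that $\fd(\bar t)=\overline{\fd(t)}$. Equation~(\ref{limit}) becomes
\begin{equation}
 \log Q+V^{-1}\log\Xi_T(t,\hat\kappa_t)=\fd(t)+O(e^{-cL})\,,
 \label{fd}
\end{equation}
and the same holds for derivatives of any fixed order.

For $\re t\le\sigma/\ell$ the cut-off is inactive on the torus, so
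$\Xi_T(t,\hat\kappa_t)=Z_T(t)$. Differentiating (\ref{fd}) at zero and using
(\ref{local}), we find $\fd'(0)=2\rho$. Thus $\fo'(0)-\fd'(0)=\Delta$.

\section{Amplitudes of the two phases}
\label{sec5}

\subsection{Decomposition of $\cZ$ over the long complexes}

Take any configuration $\omega$ on the torus, without restriction on its clusters.
Colour black the $\frac14$-neighbourhood of all vertices and open edges, and colour
the rest white. Call a loop separating the two colours {\em short} if its size is
at most $\ell+\frac12$. It then bounds a disc containing only short loops. Repaint
every maximal such disc in the colour that surrounds it. The black set is now the
neighbourhood of a complex $X$ which is empty, or the whole torus, or long.

We have $\omega\in\cE(X)$. The clusters of $\omega_0$, and the dual clusters
corresponding to $\eta$, have changed colour, so they have size at most $\ell$.
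Conversely, let $X$ be of one of these three kinds, and let $\omega\in\cE(X)$ be
such that all clusters of $\omega_0$ and $\eta$ have size at most $\ell$. Every
loop of $\omega$ other than those of $X$ borders one of the corresponding primal or
dual clusters (possibly a single vertex or face), and is short. So repainting gives
back $X$.

We can therefore sum Eq.~(\ref{euler}) freely over such $\omega_0$ and $\eta$:
\begin{equation}
 \frac{\cZ(t)}{Q^V}=Z_T(t)+Q\,e^{2Vt}Z_T(-t)
 +\sum_{X\text{ long}}Q^{b_1}n^{2F-E}e^{tE}Z_{O(X)}(t)\,Z_{B(X)}(-t)\,.
 \label{decomp}
\end{equation}
The amplitude $Q$ of the second term is $Q^{b_1-b_2}$ for the whole torus. It is
the extra weight of a cluster with cross topology, familiar from \cite{DSZ}, and it
does not require $Q$ to be an integer.

\subsection{The two-phase formula}

Let $|t|<\frac12K^{-20}$. Let $t_-$ be one of $\pm t$ with $\re t_-\le0$, and put
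\[
 \mathcal N=e^{2V\max(\re t,0)}\,|Z_T(t_-)|\,.
\]
For a long complex the sets $O(X)$ and $B(X)$ are solid, because a circuit of size
at most $\ell$ cannot surround a loop of $X$. We apply (\ref{upper}) to $O(X)$ if
$\re t\ge0$, and to $B(X)$ otherwise. Since $E+|O(X)|\le2V$ and $|B(X)|\le E$,
\[
 |e^{tE}Z_{O(X)}(t)Z_{B(X)}(-t)|
 \le e^{2V\max(\re t,0)}\,|\Xi_{T\setminus D(X)}(t_-,\kappa_{t_-})|\,.
\]
By (\ref{ratio}), the term of $X$ in (\ref{decomp}) has modulus at most
$\mathcal NQ^{b_1}a_T(X)e^{4\varepsilon\|X\|}$. Now $b_1$ exceeds the number of
loops by at most one, and each loop passes next to at least $\ell$ frontier
vertices. So $b_1\le C\|X\|/L$. By (\ref{P2}), the last sum in (\ref{decomp}) is
$O(e^{-cL})\mathcal N$.

It remains to replace $Z_T(\pm t)$ by $\Xi_T(\pm t,\hat\kappa_{\pm t})$ in the
first two terms. These quantities are equal unless $\pm\re t>\sigma/\ell$. Suppose
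that $s=\re t>\sigma/\ell$, the other case being symmetric. Then (\ref{upper}) and
(\ref{compare}) bound both $|Z_T(t)|$ and $|\Xi_T(t,\hat\kappa_t)|$ by
$e^{-2V\beta}\mathcal N$, and $2V\beta\ge cL$. The replacement thus costs
$O(e^{-cL})\mathcal N$.

Finally we insert (\ref{fd}). Its error is multiplied by $V$, which is harmless if
$N\le e^{cL}$ with $c$ small enough. We obtain
\begin{equation}
 \bigl|\cZ(t)-e^{V\fd(t)}-Q\,e^{V\fo(t)}\bigr|
 \le Ce^{-cL}\max\bigl(|e^{V\fd(t)}|,|e^{V\fo(t)}|\bigr)\,.
 \label{final}
\end{equation}
This is Eq.~(\ref{main}), and the statement made in the introduction is proved.

\subsection{Location of the Fisher zeros}

We now deduce the position of the zeros, along the lines of \cite{BBCKK}. The
function $g=\fo-\fd$ is odd and commutes with complex conjugation. Hence $\re g=0$
on the imaginary axis. On that axis $g$ satisfies the Cauchy--Riemann equations, by
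continuity, and $g'(iy)$ is real. Choose $\delta$ so small that, on $|t|<2\delta$,
Eq.~(\ref{final}) holds and the differential of $g$ is within $\Delta/10$ of
multiplication by $\Delta$. Then $g$ is bi-Lipschitz there, and
$|\re g|\ge\frac12\Delta|\re t|$. Define $t_j$ by
\begin{equation}
 g(t_j)=\frac{(2j+1)\pi i-\log Q}{V}\,,\qquad j\in\mathbb Z\,.
 \label{zeros}
\end{equation}
{\em Every zero of $\cZ$ in $|t|<\delta$ is within $O(e^{-cL})$ of some $t_j$. Each
$t_j$ in this disc has exactly one zero that close to it, and this zero is simple.}

The first assertion is immediate from (\ref{final}), which forces
$1+Qe^{Vg}=O(e^{-cL})$ at a zero. For the second, note that
\[
 g_T(t)=2t+V^{-1}\log\bigl(Z_T(-t)/Z_T(t)\bigr)
\]
is holomorphic for $|\re t|<\sigma/\ell$. By (\ref{fd}) it agrees there with $g$ up
to $O(e^{-cL})$, and so do its derivatives. The disc $|t-t_j|\le1/(10V)$ lies in
this strip, and on it
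\[
 \frac{\cZ(t)}{Q^VZ_T(t)}=1+Qe^{Vg_T(t)}+O(e^{-cL})\,.
\]
The function $1+Qe^{Vg_T}$ has exactly one zero in the disc and is bounded away
from zero on its rim. Rouch\'e's theorem concludes the argument.

Expanding (\ref{zeros}) around the imaginary axis gives
\begin{equation}
 \re t_j=-\frac{\log Q}{V\,g'(i\im t_j)}+O(V^{-2})\,.
\end{equation}
The zeros therefore approach the circle $|e^t|=1$ from inside, at a distance of
order $1/V$. They fill the arc $t=iy$, $|y|<\delta$, with density $g'(iy)/2\pi>0$
per site. As $g$ is odd, those closest to the real axis are, for fixed $j$,
\begin{equation}
 t_j=\frac{(2j+1)\pi i-\log Q}{\Delta V}+O(V^{-3})\,.
\end{equation}

\subsection{Energy and specific heat}

Let $N=L$ and let $t$ be real. The logarithm of Eq.~(\ref{main}) may be
differentiated any fixed number of times, with an exponentially small error. For
$|t|\le\sigma/2\ell$, apply Cauchy's estimates to
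$\log\bigl[\cZ/\bigl(Q^VZ_T(1+Qe^{Vg_T})\bigr)\bigr]$ on a disc of radius $1/(10V)$.
For larger $|t|$, apply them on a disc of radius $\sigma/4\ell$. There the dominant
free energy is holomorphic, and the other term is smaller by a factor $e^{-cL}$.

Put $\zeta=Vg+\log Q$ and $P=e^\zeta/(1+e^\zeta)$. We obtain
\begin{equation}
 U:=V^{-1}\partial_J\log\cZ=(1-P)\,\partial_J\fd+P\,\partial_J\fo+O(e^{-cL})\,.
\end{equation}
At the transition point $J_{\rm c}=\log(1+\sqrt Q)$ we have $P=Q/(Q+1)$. The
energy there is the average of those of the two phases, with weights $1$ and $Q$,
up to an exponentially small error.

The specific heat is
\[
 \mathcal C=J^2\partial_JU=VJ^2(\partial_Jg)^2P(1-P)+O(1)\,.
\]
At its maximum over $|t|<\delta$, this expression shows that $\zeta$ is bounded.
For bounded $\zeta$,
\[
 \partial_\zeta\mathcal C=VJ^2(\partial_Jg)^2P(1-P)(1-2P)+O(1)\,,
\]
so in fact $\zeta=O(1/V)$ at the maximum. In terms of the latent heat
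$\mathcal L=\partial_Jg(J_{\rm c})=(1+Q^{-1/2})\Delta$, this reads
\begin{equation}
 J_{\max}=J_{\rm c}-\frac{\log Q}{\mathcal L\,L^2}+O(L^{-4})\,,\qquad
 \mathcal C_{\max}=\tfrac14J_{\rm c}^2\mathcal L^2L^2+O(1)\,.
 \label{peak}
\end{equation}

\section{Conclusion}

We have proved that the partition function of the square-lattice Potts model on a
torus splits, near the transition, into a disordered and an ordered term with
amplitudes $1$ and $Q$. This holds for every real $Q>4$ and in a complex
neighbourhood of the self-dual point that does not shrink with the size of the
lattice. The finite-size scaling formulas of \cite{BKM} for the energy and the
specific heat are thus valid throughout the first-order regime, and the Fisher
zeros near the transition condense on the conjectured circle.

Our constants deteriorate as $Q$ decreases to $4$, and we have not tried to
optimise them. In particular, we have not identified the best rate $c$ in
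Eq.~(\ref{main}), which one expects to be governed by the order--disorder interface
tension. The result on the zeros concerns an arc around the transition point and
toroidal boundary conditions. The rest of the half-circle $\re e^t>0$, and the
finite self-dual lattices considered in \cite{CHW}, are not covered by our
argument.

\end{document}
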